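# A Hereditarily Indecomposable Tree-Like Continuum With a Minimal Homeomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every nontrivial countable torsion-free group is shown to act freely and minimally on a hereditarily indecomposable tree-like continuum. In particular, some such continuum has a homeomorphism all of whose orbits are dense.

## 1. Introduction

All maps in this paper are continuous. A *continuum* is a compact connected metric space with more than one point. It is *hereditarily indecomposable* if of any two intersecting subcontinua one contains the other, and *tree-like* if it is homeomorphic to an inverse limit of finite trees. An action of a group by homeomorphisms is *free* if no element other than the identity has a fixed point, and *minimal* if all orbits are dense.

Knaster and Bellamy asked whether hereditarily indecomposable tree-like continua have the fixed point property (see [3]). Minc [18] showed that they need not. For each $j$ he constructed such a continuum $X_j$ with a self-map having no periodic points of period at most $j$. His continuum and map both depend on $j$, and longer periodic orbits are not excluded. We prove the following theorem.

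**Theorem 1.1.** *For a nontrivial countable group $G$ the following are equivalent.*

1. *$G$ is torsion-free.*
2. *$G$ acts freely and minimally on a hereditarily indecomposable tree-like continuum.*
3. *$G$ acts freely on a tree-like continuum.*

The case $G=\mathbb Z$ gives one example that works for all $j$, and it excludes all proper closed invariant sets, finite or not.

**Corollary 1.2.** *There is a hereditarily indecomposable tree-like continuum $X$ with a homeomorphism $h$ such that every orbit of $h$ is dense in $X$. In particular, $h$ has no periodic points.*

Our contribution is the implication (1)⇒(2). The implication (2)⇒(3) is trivial, and (3)⇒(1) follows from the theorem of Fugate and McLean [11] that a homeomorphism of finite order of a tree-like continuum has a fixed point.

The first tree-like continuum without the fixed point property is due to Bellamy [2]. Fugate and Mohler [12] derived from it a fixed-point-free homeomorphism. Related examples were given by Oversteegen and Rogers [21], Minc [16], and Hernández-Gutiérrez and Hoehn [14]. The closest result to ours, besides [18], is Minc's homeomorphism of a tree-like continuum without periodic points [17]. That theorem provides neither hereditary indecomposability nor minimality.

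Minimal homeomorphisms of hereditarily indecomposable continua were constructed by Handel [13] and by Boroński, Clark and Oprocha [6], but their continua are not tree-like. Deeley, Putnam and Strung [9] found minimal homeomorphisms of continua with the Čech cohomology of a point. Those continua have dimension at least two (see [10]), while the one in Corollary 1.2 has trivial cohomology and dimension one. We know of no earlier minimal homeomorphism of any tree-like continuum.

Our construction does not start from Bellamy's continuum. We take a zero-dimensional space $Z$ of colorings of $G$ and join its points pairwise by arcs. The group acts freely on the resulting continuum $Y$. The example is an inverse limit of copies of $Y$ whose bonding maps nearly commute with the action. Obtaining maps from almost commuting diagrams goes back to Mioduszewski [20], and obtaining minimality by rapid approximation to Anosov and Katok [1]. As in [19] and [18], hereditary indecomposability comes from composing with Bing's crooked maps.

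The main difficulty is to make the bonding maps factor through trees. As in Case and Chamberlin [7], it is enough to make certain maps into graphs inessential. We do this for the colors seen on a finite set $E\subset G$, by induction on the size of $E$. The loops that remain to be cancelled on $E$ are already trivial on every proper subset of $E$. In a torsion-free group no other translate of $E$ contains $E$, so cancelling them does not disturb the other translates. The cancellations require extra colors, which we then remove by the color reduction of Cole and Vishkin [8].

The construction provides no embedding in the plane, and we make no claim about the fixed point problem for nonseparating plane continua.

## 2. Producing crookedness and dense orbits

From now on $G$ is a nontrivial countable torsion-free group, and $G^*=G\setminus\{1\}$. In this section we define $Y$ and prove Theorem 2.7. Here we use only that $G$ is countably infinite.

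A *$G$-space* is a compact metric space with an action of $G$. For a finite set $D\subset G$, a subset $U$ of a $G$-space is *$D$-sparse* if $\gamma U\cap U=\emptyset$ for all $\gamma\in D\setminus\{1\}$. By compactness, a free zero-dimensional $G$-space has a finite partition into $D$-sparse clopen sets. The next two propositions are standard greedy arguments (compare [15]).

**Proposition 2.1.** *Let $W$ be a free zero-dimensional $G$-space, $D\subset G$ a finite set, and $m\ge1$. There are pairwise disjoint clopen sets $U_1,\dots,U_m\subset W$, each meeting every orbit, whose union is $D$-sparse.*

*Proof.* We may assume $1\in D=D^{-1}$. Choose $\gamma_1,\dots,\gamma_m$ with $\gamma_j\gamma_i^{-1}\notin D$ for $i\ne j$, and let $E=\bigcup_{i,j}\gamma_j^{-1}D\gamma_i$. Partition $W$ into $E$-sparse clopen sets $W_1,\dots,W_n$. Put $V_0=\emptyset$ and $V_k=V_{k-1}\cup(W_k\setminus EV_{k-1})$. Then $V=V_n$ is clopen and $E$-sparse, and $EV=W$.

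Let $U_i=\gamma_iV$. If $\delta U_i$ meets $U_j$ for some $\delta\in D$, then $\gamma_j^{-1}\delta\gamma_i=1$. Hence $i=j$ and $\delta=1$. ∎

Let $K\subset G^*$ and $C$ be finite sets. A *$K$-coloring* of a subset $A$ of a $G$-space is a map $c:A\to C$ such that $c(w)\ne c(kw)$ whenever $k\in K$ and $w,kw\in A$.

**Proposition 2.2.** *Let $A$ be a closed, possibly empty, subset of a free zero-dimensional $G$-space $W$. If $|C|>2|K|$, every $K$-coloring $A\to C$ extends to a $K$-coloring $W\to C$.*

*Proof.* Extend the coloring to a map $c':W\to C$. For each $k\in K$ the closed set $\{w:c'(w)=c'(kw)\}$ misses $A\cap k^{-1}A$. By compactness, $c'$ is a $K$-coloring on some clopen neighborhood $A'$ of $A$.

Order $C$, partition $W\setminus A'$ into finitely many $K$-sparse clopen sets, and color these sets one after another. Give each point $w$ the least color not already assigned to any of the points $k^{\pm1}w$, $k\in K$. This rule is locally constant. ∎

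Define
$$Z=\bigl\{z\in\{0,\dots,7\}^{G^*\times G}:\ z(g,g\gamma)\ne z(g,\gamma)\text{ for all }g,\gamma\bigr\},$$
with the action $(\delta z)(g,\gamma)=z(g,\gamma\delta)$. The space $Z$ is compact and zero-dimensional. It is nonempty because each coset $\langle g\rangle\gamma$ can be colored separately. The action is free, since $(gz)(g,1)=z(g,g)\ne z(g,1)$. Fix a point $z_*\in Z$.

A *window* is a finite set $F\subset G$ containing $1$. Write $z\equiv_Fz'$ if $z$ and $z'$ agree on $(F\setminus\{1\})\times F$. This relation has finitely many classes, all clopen. Choose a point in each class, and let $r_F:Z\to Z$ send each class to its chosen point.

**Proposition 2.3.** *Let $W$ be a free zero-dimensional $G$-space and $F$ a window. Let $A\subset W$ be closed and invariant, possibly empty, and let $U\subset W$ be closed and $F^{-1}FF$-sparse. Suppose the map $u:A\cup U\to Z$ is equivariant on $A$. Then there is an equivariant map $\psi:W\to Z$ with $\psi=u$ on $A$ and $\psi(w)\equiv_Fu(w)$ for $w\in U$.*

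*Proof.* For $g\in G^*$ and $w\in A$ put $c_g(w)=u(w)(g,1)$. If $g\in F$, put also
$$c_g(\gamma w)=u(w)(g,\gamma)\qquad(\gamma\in F,\ w\in U).$$
The sets $\gamma U$, $\gamma\in F$, are disjoint. The two formulas agree where both apply, since $u$ is equivariant on $A$.

Each $c_g$ is a $\{g\}$-coloring of its domain. On the invariant set $A$ this follows from equivariance. If $g\gamma w=\gamma'w'$ with $g,\gamma,\gamma'\in F$ and $w,w'\in U$, then sparseness gives $\gamma'=g\gamma$ and $w'=w$. The two colors then differ because $u(w)\in Z$.

Extend each $c_g$ over $W$ by Proposition 2.2, and set $\psi(w)(g,\gamma)=c_g(\gamma w)$. ∎

For a compact metric space $S$, let $J(S)$ be the quotient of $S\times S\times[0,1]$ in which, for each $s\in S$, all points of the forms
$$(s,s',0),\qquad(s',s,1),\qquad(s,s,t)$$
are identified to one point. This point is called the *vertex* $s$. The class of $(s,s',t)$ is written $[s,s',t]$.

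The equivalence relation is closed, so $J(S)$ is compact and metrizable. It is also path connected. If $S$ is finite, $J(S)$ is a graph with one edge for each ordered pair of distinct vertices. A map $\varphi:S\to S'$ induces the map $J(\varphi)[s,s',t]=[\varphi(s),\varphi(s'),t]$. In particular, if $S$ is a $G$-space, so is $J(S)$.

Let $Y=J(Z)$, with a fixed metric $d$. The action on $Y$ is free, because it is free on $Z$ and each point of $Y\setminus Z$ has only one representative $(z,z',t)$. Write $N(A,\epsilon)$ for the open $\epsilon$-neighborhood of $A$. A set $A\subset Y$ is *$\epsilon$-dense* if $N(A,\epsilon)=Y$. A map $f:Y\to Y$ is *$(D,\epsilon)$-equivariant* if
$$d(f(\delta y),\delta f(y))<\epsilon\qquad(\delta\in D,\ y\in Y).$$

The map $R_F=J(r_F)$ retracts $Y$ onto the finite graph $Y_F=J(r_F(Z))$. As $F$ increases to $G$, the maps $r_F$, and hence the maps $R_F$, converge uniformly to the identity. So, given a finite set $D$ and $\epsilon>0$, every sufficiently large window $F$ satisfies
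$$d(R_Fy,y)<\epsilon\quad\text{and}\quad d(R_F\delta y,\delta R_Fy)<\epsilon\qquad(\delta\in D,\ y\in Y).\tag{1}$$

A *walk* in $S$ is a sequence $\mathbf s=(s_0,\dots,s_{2n})$ of points of $S$, where $n\ge1$. Its *path* $|\mathbf s|:[0,1]\to J(S)$ consists of $2n$ steps of equal duration. For $i=0,\dots,n-1$ in turn, it runs through $[s_{2i},s_{2i+1},t]$ and then through $[s_{2i+2},s_{2i+1},1-t]$, with $t$ increasing linearly from $0$ to $1$.

**Proposition 2.4.** *For every open set $O\subset Y$ containing $Z$ there is an equivariant map $b:Y\to Y$ such that the orbit of each point of $b(Y)$ meets $O$.*

*Proof.* By (1), there is a window $F$ such that $[z,z',t]\in O$ whenever $z\equiv_Fz'$. Take $U_1,U_2\subset Z$ from Proposition 2.1 with $D=F^{-1}FF$. Apply Proposition 2.3 to $W=Z\times Z$, its diagonal $A$, and $U=(U_1\cup U_2)\times Z$. We get an equivariant map $\psi:Z\times Z\to Z$ such that
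$$\psi(z,z)=z,\qquad\psi(z,z')\equiv_Fz\ \text{ if }z\in U_1,\qquad\psi(z,z')\equiv_Fz'\ \text{ if }z\in U_2.$$
Put $b[z,z',t]=|(z,\psi(z,z'),z')|(t)$. If $t\le1/2$, choose $\gamma$ with $\gamma z\in U_1$. Otherwise choose $\gamma$ with $\gamma z\in U_2$. In both cases $\gamma b[z,z',t]\in O$. ∎

**Proposition 2.5.** *For every window $F$ there are paths $w_z:[0,2]\to Y$, $z\in Z$, such that*

- *$w_{\gamma z}=\gamma w_z$ and $w_z(2)=z$;*
- *$R_Fw_z$ maps each of $[0,1]$ and $[1,2]$ onto $Y_F$;*
- *the path $R_Fw_z$ is a locally constant function of $z$.*

*Proof.* Partition $Z$ into finitely many $F^{-1}FF$-sparse clopen sets. For each member $U$ of the partition and each vertex $s$ of $Y_F$, Proposition 2.3 gives an equivariant map $\psi_{U,s}:Z\to Z$ with $r_F\psi_{U,s}=s$ on $U$.

Form a sequence $\psi_0,\dots,\psi_{2n}$ of equivariant maps, beginning and ending with the identity, in which every pair $(\psi_{U,s},\psi_{U,s'})$ occurs as some $(\psi_{2i},\psi_{2i+1})$. Let $w_z$ traverse the path of $(\psi_0(z),\dots,\psi_{2n}(z))$ once on $[0,1]$ and again on $[1,2]$. ∎

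Call a map $f$ *$\epsilon$-crooked* if, for any two intersecting closed connected subsets $A,B$ of its domain,
$$f(A)\subset N(f(B),\epsilon)\quad\text{or}\quad f(B)\subset N(f(A),\epsilon).$$
On compact spaces, if $f$ is $\epsilon$-crooked, then so is every composition $f\circ f'$.

We use the following classical form of Bing's construction [5] (see also [19]). For each $\eta>0$ there is a map $\kappa:[0,1]\to[0,3]$, with $\kappa(0)=0$ and $\kappa(1)=3$, such that for any $s<s'$ there are $s\le t\le t'\le s'$ with
$$|\kappa(t)-\kappa(s')|<\eta\quad\text{and}\quad|\kappa(t')-\kappa(s)|<\eta.$$
Such a map is $\eta$-crooked in our sense. Otherwise there are intersecting intervals $A\ni s$ and $B\ni s'$, say with $s<s'$, such that $\kappa(s)\notin N(\kappa(B),\eta)$ and $\kappa(s')\notin N(\kappa(A),\eta)$. Then $t\notin A$, so $t\in B$. Hence $t'\in B$, which is impossible.

**Lemma 2.6.** *For every finite set $D\subset G$ and every $\epsilon>0$ there is a $(D,\epsilon)$-equivariant, $\epsilon$-crooked map $a:Y\to Y$ such that $a(Gz)$ is $\epsilon$-dense for each $z\in Z$.*

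*Proof.* Assume $1\in D=D^{-1}$. Choose $F$ satisfying (1) with $\epsilon/2$ in place of $\epsilon$. Write $R=R_F$, and take the paths $w_z$ from Proposition 2.5. Choose a positive integer $L$ such that
$$d(Rw_z(s),Rw_z(s'))<\epsilon/2\quad\text{whenever }z\in Z\text{ and }|s-s'|\le3/L.\tag{2}$$

For a locally constant function $u$ from a $G$-space to $[0,1]$, define
$$u^\sharp(x)=\max\{u(\gamma x)-j/L:\ 0\le j\le L,\ \gamma\in D^j\}.$$
This function is locally constant, and $u\le u^\sharp\le1$. Moreover,
$$|u^\sharp(\delta x)-u^\sharp(x)|\le1/L\qquad(\delta\in D).\tag{3}$$
Indeed, if $u^\sharp(x)>0$, the maximum is attained with some $j<L$ and $\gamma\in D^j$. Then $\gamma\delta^{-1}\in D^{j+1}$, so $u^\sharp(\delta x)\ge u^\sharp(x)-1/L$. The other inequality follows from $D=D^{-1}$.

Choose $y_1,\dots,y_m\in Y_F$ forming an $\epsilon$-dense subset of $Y$. Take $U_1,\dots,U_m\subset Z$ from Proposition 2.1, with $D^L$-sparse union. There is a locally constant $u:Z\to[0,1]$, vanishing off this union, such that $Rw_z(u(z))=y_i$ for $z\in U_i$. By sparseness, $\tau=u^\sharp$ agrees with $u$ on each $U_i$. Put
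$$p_z(s)=Rw_z\bigl((1-s)\tau(z)+2s\bigr),\qquad0\le s\le1.$$
The path $p_z$ is a locally constant function of $z$, and
$$p_z([0,1])=Y_F,\qquad p_z(1)=r_F(z),\qquad p_z(0)=y_i\ \text{ for }z\in U_i.$$

Let $Q$ be the clopen set $\{(z,z'):p_z\ne p_{z'}\}$. Let $\lambda=\chi^\sharp$, where $\chi$ is the characteristic function of $DQ\subset Z\times Z$. Then $\lambda=1$ on $DQ$ and $\lambda=0$ on the diagonal. Writing $\lambda$ for $\lambda(z,z')$, define a path $P_{z,z'}:[0,3]\to Y_F$ by
$$P_{z,z'}(s)=\begin{cases}
p_z(\lambda s),&0\le s\le1,\\
R[z,z',s-1],&1\le s\le2,\ (z,z')\in Q,\\
p_z(\lambda),&1\le s\le2,\ (z,z')\notin Q,\\
p_{z'}(\lambda(3-s)),&2\le s\le3.
\end{cases}$$
This path joins $p_z(0)$ to $p_{z'}(0)$, is constant if $z=z'$, and is a locally constant function of $(z,z')$. In particular, only finitely many paths occur. Choose $\eta>0$ such that each of them sends parameters less than $\eta$ apart to points less than $\epsilon$ apart. With $\kappa$ as above, the formula
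$$a[z,z',t]=P_{z,z'}(\kappa(t))$$
defines a map $a:Y\to Y$. Since $a(z)=p_z(0)$, each set $a(Gz)$ contains $y_1,\dots,y_m$. It remains to prove the following two claims.

**Claim 1.** *The map $a$ is $(D,\epsilon)$-equivariant.*

*Proof of Claim 1.* Let $\delta\in D$. We compare $P_{\delta z,\delta z'}(s)$ with $\delta P_{z,z'}(s)$.

For $s\in[0,1]$ these points have the forms $Rw_{\delta z}(\sigma')$ and $\delta Rw_z(\sigma)$, where $|\sigma-\sigma'|\le3/L$ by (3). By (2) and the choice of $F$, both are less than $\epsilon/2$ from $Rw_{\delta z}(\sigma)=R\delta w_z(\sigma)$. The same argument applies for $s\in[2,3]$.

Let $s\in[1,2]$. If neither $(z,z')$ nor $(\delta z,\delta z')$ is in $Q$, both paths are constant on $[1,2]$, and the estimate at $s=1$ applies. Otherwise both pairs are in $DQ$, so $\lambda=1$ at both. At a pair outside $Q$ with $\lambda=1$, the two middle expressions in the definition of $P$ agree, because the two points of the pair have the same image under $r_F$. Thus the points to be compared are $R\delta[z,z',s-1]$ and $\delta R[z,z',s-1]$. They are less than $\epsilon/2$ apart.

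**Claim 2.** *The map $a$ is $\epsilon$-crooked.*

*Proof of Claim 2.* For a large window $F'$, the path $P_{z,z'}$ depends only on the $\equiv_{F'}$-classes of $z$ and $z'$. Then $a=aR_{F'}$, so it suffices to consider closed connected subsets of the graph $Y_{F'}$.

We first show that, if such a set $A$ contains a vertex $v$, then
$$a(A)=p_v([0,\sigma])\quad\text{for some }\sigma\in[0,1].\tag{4}$$
If $A$ contains a whole edge whose pair of ends is in $Q$, then $a(A)=Y_F=p_v([0,1])$. Otherwise $p_z=p_v$ for all vertices $z\in A$, since any two of them are joined by a chain of edges contained in $A$. The set $A$ is a finite union of possibly degenerate subarcs of edges, each containing an end of its edge. The map $\kappa$ sends the parameter interval of such a subarc onto an interval $[0,s]$ or $[3-s,3]$, according to the end. Since every $p_z$ maps onto $Y_F$, the definition of $P$ gives
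$$P_{z,z'}([0,s])=p_z([0,\lambda\min(s,1)]),\qquad P_{z,z'}([3-s,3])=p_{z'}([0,\lambda\min(s,1)]).$$
So $a(A)$ is a finite union of sets of the form $p_v([0,\sigma])$, and (4) follows.

Now let $A,B\subset Y_{F'}$ be closed connected sets with a common point $y$. Choose an edge $e$ containing $y$ and identify it with $[0,1]$ by its parameter. Let $A_0$ and $B_0$ be the components of $y$ in $A\cap e$ and $B\cap e$. Interchanging $A$ and $B$ if necessary, we have $\kappa(A_0)\subset N(\kappa(B_0),\eta)$. Hence
$$a(B\cup A_0)\subset N(a(B),\epsilon).\tag{5}$$
If $A_0$ contains no end of $e$, then $A=A_0$ and we are done. Otherwise the closed connected sets $A$ and $B\cup A_0$ share a vertex, so by (4) one of their images contains the other. If $a(A)\subset a(B\cup A_0)$, apply (5). In the other case $a(B)\subset a(A)$. This proves the claim and the lemma. ∎

**Theorem 2.7.** *For every finite set $D\subset G$ and every $\epsilon>0$ there are a $(D,\epsilon)$-equivariant, $\epsilon$-crooked map $f:Y\to Y$ and a finite set $M\subset G$ such that $f(My)$ is $\epsilon$-dense for all $y\in Y$.*

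*Proof.* Take $a$ from Lemma 2.6. For a finite set $M$, the set $O_M$ of points $y$ for which $a(My)$ is $\epsilon$-dense is open. By compactness of $Y$, the union $O$ of all the sets $O_M$ consists exactly of the points $y$ for which $a(Gy)$ is $\epsilon$-dense. So $O$ is invariant and contains $Z$.

Proposition 2.4 gives an equivariant map $b$ with $b(Y)\subset O$. By compactness, $b(Y)\subset O_M$ for some $M$. Take $f=a\circ b$. ∎

## 3. Factoring through trees

The aim of this section is Theorem 3.5, which provides almost equivariant self-maps of $Y$ that factor through finite trees.

If a walk $\mathbf s$ ends where $\mathbf s'$ begins, let $\mathbf s\,\mathbf s'$ be their concatenation, with the common term written once. Let $\overline{\mathbf s}$ be the reversed walk. Up to parametrization, these operations give the product and the reversal of paths.

For walks in a finite set $S$, write $\mathbf s\simeq\mathbf s'$ if their paths are homotopic in $J(S)$ with endpoints fixed. A closed walk is *null* if it is equivalent to a constant walk. Applying a function $\varphi:S\to S'$ to all terms preserves $\simeq$, since it amounts to composing paths with $J(\varphi)$.

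Fix a finite set $K\subset G^*$. For a finite set $C$ of colors, let
$$\Omega(C)=\{x\in C^G:\ x(k\gamma)\ne x(\gamma)\text{ for all }k\in K,\ \gamma\in G\},$$
with the action $(\delta x)(\gamma)=x(\gamma\delta)$. We call $\gamma$ and $k\gamma$, for $k\in K$, *neighbors*. Right translations preserve this relation.

A *route* in $\Omega(C)$ is a sequence $\Phi=(\phi_0,\dots,\phi_{2n})$ of equivariant maps $Z\times Z\to\Omega(C)$ such that, for some map $\phi:Z\to\Omega(C)$,
$$\phi_0(z,z')=\phi(z),\qquad\phi_{2n}(z,z')=\phi(z'),\qquad\phi_i(z,z)=\phi(z)\ \text{ for all }i.$$
Thus $\Phi(z,z')$ is a walk from $\phi(z)$ to $\phi(z')$. A route defines an equivariant map
$$|\Phi|:Y\to J(\Omega(C)),\qquad|\Phi|[z,z',t]=|\Phi(z,z')|(t).$$

For a finite set $E\subset G$, restricting all terms to $E$ gives a walk $\Phi_E(z,z')$ in the finite set $C^E$, and a map $|\Phi_E|:Y\to J(C^E)$. We say that $\Phi$ is *flat on $E$* if
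$$\Phi_E(z,z')\,\Phi_E(z',z'')\simeq\Phi_E(z,z'')\qquad\text{for all }z,z',z''\in Z.$$
By equivariance, flatness on $E$ is equivalent to flatness on any right translate $E\gamma$.

**Proposition 3.1.** *If $\Phi$ is flat on $E$, then $|\Phi_E|$ factors through a finite tree.*

*Proof.* In the universal covering tree of $J(C^E)$, fix a vertex over $\phi(z_*)|_E$. Let $v(z)$ be the endpoint of the lift of $|\Phi_E(z_*,z)|$ starting at that vertex. By flatness, the lift of $|\Phi_E(z,z')|$ starting at $v(z)$ ends at $v(z')$. This lift is a locally constant function of $(z,z')$, and it is a constant path when $z=z'$. So these lifts together define a continuous lift of $|\Phi_E|$. Its image is compact and therefore lies in a finite subtree. ∎

The next lemma is where torsion-freeness is needed.

**Lemma 3.2.** *Let $E\subset F$ be nonempty finite subsets of $G$, and let $\Phi$ be a route in $\Omega(C)$ that is flat on all proper subsets of $E$. Then there is a route $\Phi'$ in some $\Omega(C')$, with $|C'|\le|C|+2|K||E|$, such that*

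- *$\Phi'$ is flat on $E$, and*
- *$\Phi'$ is flat on every $H\subset F$ with $|H|\le|E|$ on which $\Phi$ is flat.*

*Proof.* We may assume that $\Phi$ is not flat on $E$. Then none of the sets $H$ in the statement is a right translate of $E$. Since $|H|\le|E|$, none of them contains one.

Consider the closed walk in $C^E$, based at $\phi(z')|_E$, given by
$$\ell(z,z')=\overline{\Phi_E(z,z')}\ \ \overline{\Phi_E(z_*,z)}\ \ \Phi_E(z_*,z').$$
Its restriction to each proper subset of $E$ is null, by the hypothesis. Also $\ell(z,z)$ is null. We shall append $\ell$ to $\Phi$ on all translates of $E$.

Let $\widehat E=E\cup KE\cup K^{-1}E$. Obtain $C'$ from $C$ by adding one new color for each point of $\widehat E\setminus E$. For $x\in C^E$, let $x^+\in(C')^{\widehat E}$ be the extension of $x$ that gives each point of $\widehat E\setminus E$ its own new color. Let $\ell^+$ be obtained by extending every term of $\ell(z,z')$ in this way. Put
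$$\alpha=\bigl(\phi(z')|_{\widehat E},\ (\phi(z')|_E)^+,\ (\phi(z')|_E)^+\bigr).$$
If $\ell(z,z')$ is not null, set $\widehat\ell(z,z')=\alpha\,\ell^+\,\overline\alpha$. If it is null, let $\widehat\ell(z,z')$ be the constant walk of the same length at $\phi(z')|_{\widehat E}$. The closed walk $\widehat\ell(z,z')$ is a locally constant function of $(z,z')$, and it has these properties:

(a) it is constant when $z=z'$;

(b) its restriction to $E$ is equivalent to $\ell(z,z')$;

(c) its restriction to any $H'\subset\widehat E$ with $E\not\subset H'$ is null.

For (c), note that $\ell^+|_{H'}$ is the image, under a function, of the null walk $\ell(z,z')|_{E\cap H'}$.

Partition $Z$ into clopen sets $U_1,\dots,U_m$ that are $\widehat E^{-1}(FF^{-1}\cup K)\widehat E$-sparse. Given $i$ and $z'$, call the sets $\widehat E\gamma$ with $\gamma z'\in U_i$ the *$i$-blocks*. If $\gamma\ne\gamma'$ are two such elements, then
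$$\gamma'\gamma^{-1}\notin\widehat E^{-1}(FF^{-1}\cup K)\widehat E.$$
It follows that $\widehat E\gamma$ and $\widehat E\gamma'$ are disjoint, that no point of one is a neighbor of a point of the other, and that $F$ meets at most one of them.

Define a closed walk $\Lambda_i(z,z')$ in $(C')^G$, based at $\phi(z')$, as follows. At a point $e\gamma$ of an $i$-block $\widehat E\gamma$, its $j$-th term takes the value that the $j$-th term of $\widehat\ell(\gamma z,\gamma z')$ takes at $e$. Outside the $i$-blocks all terms agree with $\phi(z')$. The base point is as stated because $\phi(\gamma z')(e)=\phi(z')(e\gamma)$.

**Claim 1.** *The concatenation $\Phi'=\Phi\,\Lambda_1\cdots\Lambda_m$ is a route in $\Omega(C')$.*

*Proof of Claim 1.* Consider one term of $\Lambda_i(z,z')$ and one $i$-block $\widehat E\gamma$. Either the term agrees with $\phi(z')$ on this block, or it carries distinct new colors on $(\widehat E\setminus E)\gamma$ and agrees on $E\gamma$ with some element of $\Omega(C)$. All neighbors of points of $E\gamma$ lie in the block, and different blocks contain no neighboring points. So neighbors always have different colors, and the term lies in $\Omega(C')$.

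Each coordinate of each term is a locally constant function of $(z,z')$. Replacing $(z,z')$ by $(\delta z,\delta z')$ translates the blocks and their contents on the right by $\delta^{-1}$, so the terms are equivariant. Finally, $\Lambda_i(z,z)$ is constant by (a).

**Claim 2.** *Let $H\subset F$. Then $\Lambda_i(z,z')|_H$ is null unless $E\gamma\subset H$ for some $\gamma$ with $\gamma z'\in U_i$.*

*Proof of Claim 2.* If $H$ meets no $i$-block, the restriction is constant. Otherwise $H$ meets exactly one block $\widehat E\gamma$. The restriction is then the image, under a function, of $\widehat\ell(\gamma z,\gamma z')|_{H'}$, where $H'=\widehat E\cap H\gamma^{-1}$. The claim follows from (c).

If $H\subset F$ contains no right translate of $E$, Claim 2 gives $\Phi'_H(z,z')\simeq\Phi_H(z,z')$. This proves the second assertion of the lemma.

Now take $H=E$. If $E\gamma\subset E$, all positive powers of $\gamma$ lie in the finite set $E^{-1}E$. Since $G$ is torsion-free, $\gamma=1$. Thus $\Lambda_i(z,z')|_E$ is null except possibly for the one index $i$ with $z'\in U_i$. For that index it is equivalent to $\ell(z,z')$, by (b). Consequently
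$$\Phi'_E(z,z')\simeq\Phi_E(z,z')\,\ell(z,z')\simeq\overline{\Phi_E(z_*,z)}\ \Phi_E(z_*,z'),$$
which shows that $\Phi'$ is flat on $E$. ∎

**Proposition 3.3.** *For every finite set $E\subset G$ there is a route, flat on $E$, in some $\Omega(C)$ with $|C|\le(2|K|+1)4^{|E|}$.*

*Proof.* By Proposition 2.2, $Z$ has a $K$-coloring $c$ with $2|K|+1$ colors. Put $\phi(z)(\gamma)=c(\gamma z)$. The route $(\phi(z),\phi(z'),\phi(z'))$ is flat on the empty set.

List the nonempty subsets of $E$ in order of nondecreasing size, and apply Lemma 3.2 to each in turn, with $E$ as the ambient set $F$. Each step preserves flatness on the earlier subsets. The final number of colors is at most
$$2|K|+1+2|K||E|(2^{|E|}-1)\le(2|K|+1)4^{|E|}.\qquad∎$$

To return to $Z$ we must reduce the number of colors to eight. The following procedure is due to Cole and Vishkin [8]. For the use of such local algorithms in constructing continuous colorings, see Bernshteyn [4].

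Let $q_0=8$ and $q_{n+1}=2^{q_n/2}$. By induction $q_n\ge2^{n+3}$, and substituting this into the recursion gives $q_n\ge2^{2^n}$.

**Proposition 3.4.** *For each $n\ge0$ there is a function $\theta_n:\{0,\dots,q_n-1\}^{n+1}\to\{0,\dots,7\}$ such that*
$$\theta_n(c_0,\dots,c_n)\ne\theta_n(c_1,\dots,c_{n+1})$$
*whenever $c_i\ne c_{i+1}$ for $i=0,\dots,n$.*

*Proof.* Let $\theta_0$ be the identity. For distinct $c,c'<q_{n+1}$, let $i<q_n/2$ be the least binary position at which they differ. Let $\rho(c,c')$ be $2i$ plus the $i$-th binary digit of $c$, so that $\rho(c,c')<q_n$. Put $\rho(c,c)=0$.

If $c\ne c'$ and $c'\ne c''$, then $\rho(c,c')\ne\rho(c',c'')$. Equality would mean that $c$ and $c'$ have the same digit at a position where they differ. We may therefore set
$$\theta_{n+1}(c_0,\dots,c_{n+1})=\theta_n\bigl(\rho(c_0,c_1),\dots,\rho(c_n,c_{n+1})\bigr).\qquad∎$$

**Theorem 3.5.** *For every finite set $D\subset G$ and every $\epsilon>0$ there is a $(D,\epsilon)$-equivariant map $f:Y\to Y$ that factors through a finite tree.*

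*Proof.* Choose a window $F$ satisfying (1), and let $K=F\setminus\{1\}$. The set
$$E_n=\{g^i\gamma:\ g,\gamma\in F,\ 0\le i\le n\}$$
has at most $(n+1)|F|^2$ elements. Since $q_n\ge2^{2^n}$, we can fix $n$ with $(2|K|+1)4^{|E_n|}\le q_n$. By Proposition 3.3, there is a route $\Phi$ in $\Omega(C)$, where $C=\{0,\dots,q_n-1\}$, that is flat on $E_n$.

Define
$$\Theta(x)(g,\gamma)=\begin{cases}\theta_n\bigl(x(\gamma),x(g\gamma),\dots,x(g^n\gamma)\bigr),&g\in K,\\ z_*(g,\gamma),&g\in G^*\setminus K.\end{cases}$$
By Proposition 3.4, $\Theta$ maps $\Omega(C)$ into $Z$. Put $f'=J(\Theta)\circ|\Phi|$ and $f=R_F\circ f'$.

The point $r_F\Theta(x)$ depends only on $x|_{E_n}$. Hence $f$ factors through $|\Phi_{E_n}|$, and by Proposition 3.1 it factors through a finite tree.

For every $\delta\in G$, the points $\Theta(\delta x)$ and $\delta\Theta(x)$ agree on $K\times G$, so they have the same image under $r_F$. Since $|\Phi|$ is equivariant, it follows that $f(\delta y)=R_F\delta f'(y)$. On the other hand, $\delta f(y)=\delta R_Ff'(y)$. For $\delta\in D$ these points are less than $\epsilon$ apart, by (1). ∎

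## 4. The main result

We now combine the two preceding sections and pass to the inverse limit.

**Proposition 4.1.** *For every finite set $D\subset G$ and every $\epsilon>0$ there are a map $f:Y\to Y$ and a finite set $M\subset G$ such that*

(i) *$f$ is $(D,\epsilon)$-equivariant;*

(ii) *$f$ is $\epsilon$-crooked;*

(iii) *$f(My)$ is $\epsilon$-dense for each $y\in Y$;*

(iv) *$f$ factors through a finite tree.*

*Proof.* Take $f'$ and $M$ from Theorem 2.7 applied to $D$ and $\epsilon/2$. Choose $\eta>0$ such that $f'$ sends points less than $\eta$ apart to points less than $\epsilon/2$ apart. Take $f''$ from Theorem 3.5 applied to $D\cup M$ and $\eta$, and let $f=f'\circ f''$. Properties (ii) and (iv) are immediate. Properties (i) and (iii) follow from
$$d\bigl(f(\gamma y),f'(\gamma f''(y))\bigr)<\epsilon/2\qquad(\gamma\in D\cup M).\qquad∎$$

*Proof of Theorem 1.1.* As explained in the introduction, it remains to construct the action for a torsion-free group $G$.

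We choose finite sets $D_n,M_n\subset G$, numbers $\epsilon_n>0$ and maps $f_n:Y\to Y$ recursively. Write $f_{i,n}=f_i\circ\dots\circ f_{n-1}$ for $i<n$, and let $f_{n,n}$ be the identity. At step $n\ge1$, let $D_n$ contain the first $n$ elements in a fixed enumeration of $G$ and all the sets $D_k,M_k$ with $k<n$. Choose $\epsilon_n$ so that
$$d(y,y')<\epsilon_n\ \Longrightarrow\ d(f_{i,n}(y),f_{i,n}(y'))<2^{-n}\quad\text{for all }i\le n.\tag{6}$$
Then take $f_n$ and $M_n$ from Proposition 4.1 applied to $D_n$ and $\epsilon_n$. Let
$$X=\{x\in Y^{\mathbb N}:\ x_n=f_n(x_{n+1})\text{ for all }n\}.$$
This is a nonempty compact connected metric space.

*The action.* Let $i\le n\le m$, $\gamma\in D_n$ and $y\in Y$. Consider the points $f_{i,k}(\gamma f_{k,m}(y))$ for $k=n,\dots,m$. By (i) and (6), the points with indices $k$ and $k+1$ are less than $2^{-k}$ apart. Therefore
$$d\bigl(f_{i,m}(\gamma y),\,f_{i,n}(\gamma f_{n,m}(y))\bigr)<2^{1-n}.\tag{7}$$
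Taking $y=x_m$, we see that the limit
$$h_\gamma(x)_i=\lim_{m\to\infty}f_{i,m}(\gamma x_m)$$
exists uniformly in $x\in X$, and that
$$d\bigl(h_\gamma(x)_i,\,f_{i,n}(\gamma x_n)\bigr)\le2^{1-n}\qquad(i\le n,\ \gamma\in D_n).\tag{8}$$
By continuity, $f_i(h_\gamma(x)_{i+1})=h_\gamma(x)_i$. So $h_\gamma$ is a map of $X$ into itself, and $h_1$ is the identity.

Next put $y=\delta x_m$ in (7) and let $m\to\infty$. This gives
$$d\bigl(h_{\gamma\delta}(x)_i,\,f_{i,n}(\gamma\,h_\delta(x)_n)\bigr)\le2^{1-n}.$$
Letting $n\to\infty$, we get $h_{\gamma\delta}=h_\gamma\circ h_\delta$. Thus $\gamma\mapsto h_\gamma$ is an action of $G$ by homeomorphisms.

*The action is free.* Let $\gamma\ne1$. Since $G$ acts freely on the compact space $Y$, the distance $d(y,\gamma y)$ is bounded below by a positive number. If $h_\gamma(x)=x$, then (8) with $i=n$ gives $d(x_n,\gamma x_n)\le2^{1-n}$ for all large $n$, a contradiction. In particular, $X$ has more than one point, so it is a continuum.

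*The action is minimal.* Let $x,x'\in X$ and $n\ge1$. By (iii), there is $\gamma\in M_n\subset D_{n+1}$ with $d(f_n(\gamma x_{n+1}),x'_n)<\epsilon_n$. By (6), and by (8) with $n+1$ in place of $n$,
$$d(h_\gamma(x)_i,x'_i)<2^{1-n}\qquad\text{for all }i\le n.$$
As $n$ is arbitrary, $x'$ lies in the closure of the orbit of $x$.

*$X$ is tree-like.* By (iv), $f_n=\beta_n\circ\alpha_n$ for maps $\alpha_n:Y\to T_n$ and $\beta_n:T_n\to Y$, where $T_n$ is a finite tree. Hence $X$ is homeomorphic to the inverse limit of the trees $T_n$ with bonding maps $\alpha_n\circ\beta_{n+1}$.

*$X$ is hereditarily indecomposable.* Let $A$ and $B$ be intersecting subcontinua of $X$, and let $A_n,B_n\subset Y$ be their $n$-th projections. Property (ii), applied to $A_{n+1}$ and $B_{n+1}$, gives
$$A_n\subset N(B_n,\epsilon_n)\quad\text{or}\quad B_n\subset N(A_n,\epsilon_n).$$
One of these, say the first, holds for infinitely many $n$. For those $n$, (6) gives $A_i\subset N(B_i,2^{-n})$ for all $i\le n$. Hence $A_i\subset B_i$ for every $i$. Since $B$ is closed, $A\subset B$. ∎
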